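\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\title[Nonlinear P\'olya--Szeg\H{o} inequalities for pairs]
{Nonlinear P\'olya--Szeg\H{o} inequalities\\ for pairs of functions and the range of\\ validity of Steiner comparison results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brock, Chiacchio, Ferone and Mercaldo showed that Steiner symmetrization does not increase $\int\nabla u\cdot\nabla w$ when the Lipschitz functions $u,w$ give equality in the Hardy--Littlewood inequality. We determine all continuous vector fields $A$ for which the same is true of $\int A(\nabla u)\cdot\nabla w$, and we prove the inequality for Sobolev functions, on almost every slice. As an application, we characterize the monotone operators, in a class with power growth, which obey a mass comparison principle under Steiner symmetrization. We also show that this principle fails for the $p$-Laplacian whenever $p\ne2$.
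\end{abstract}

\maketitle

\section{Introduction}

Write the points of $\RR^N=\RR^n\times\RR^m$, $n,m\ge1$, as $z=(x,y)$, and let $u^\#$ be the Steiner rearrangement of a nonnegative function $u$ with respect to $x$. According to the P\'olya--Szeg\H{o} principle,
\begin{equation}\label{PS}
\int_{\RR^N}G(\nabla u)\,dz\ge\int_{\RR^N}G(\nabla u^\#)\,dz
\end{equation}
whenever $G=G(\xi,\eta)\ge 0$ is convex, vanishes at the origin and is radial in $\xi\in\RR^n$. This inequality and its cases of equality have been studied in depth (see \cite{BS,Cap,CF} and their references).

For estimating solutions of PDEs one needs an inequality in which the solution is paired with a test function. The Hardy--Littlewood inequality gives $\int uw\le\int u^\#w^\#$. We call two nonnegative integrable functions $u,w$ an \emph{extremal pair} if
\begin{equation}\label{HL=}
\int_{\RR^N}uw\,dz=\int_{\RR^N}u^\#w^\#\,dz<\infty .
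\end{equation}
Brock, Chiacchio, Ferone and Mercaldo \cite[Theorem 1.1]{BCFM} proved that
\begin{equation}\label{lin}
\int_{\RR^N}\nabla u\cdot\nabla w\,dz\ge\int_{\RR^N}\nabla u^\#\cdot\nabla w^\#\,dz
\end{equation}
for extremal pairs of compactly supported Lipschitz functions, and likewise with $\nabla_x$ or $\partial_{y_i}$ in place of $\nabla$. Their proof uses the Riesz inequality and depends on bilinearity. They obtained a version for the $p$-Laplacian only for Schwarz symmetrization, with $w$ a Lipschitz function of $u$ \cite[Section 4]{BCFM}.

In this paper we find all the inequalities of the form
\begin{equation}\label{PSA}
\int_{\RR^N}A(\nabla u)\cdot\nabla w\,dz\ge\int_{\RR^N}A(\nabla u^\#)\cdot\nabla w^\#\,dz .
\end{equation}
Throughout, $A=(A^x,A^y):\RR^n\times\RR^m\to\RR^n\times\RR^m$ is continuous, its argument is $\zeta=(\xi,\eta)$, and $A(0)=0$ (a constant field contributes nothing to \eqref{PSA}). Our main result is the following.

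\begin{theorem}\label{main}
Inequality \eqref{PSA} holds for every extremal pair of compactly supported Lipschitz functions if and only if
\begin{itemize}
\item[(A1)] $A^y$ is a linear map, and
\item[(A2)] $G(\zeta):=A(\zeta)\cdot\zeta$ is convex and depends on $\xi$ only through $|\xi|$.
\end{itemize}
\end{theorem}

The inequalities of \cite[Theorem 1.1]{BCFM} correspond to $A=(\xi,\eta)$, $(\xi,0)$ and $(0,\eta_ie_i)$. Theorem \ref{main} also admits $A=(|\xi|^{p-2}\xi,\eta)$ for every $p>1$, and fields which couple the two groups of variables, such as
\begin{equation}\label{coupled}
A=\big((1+\eps\chi(|\xi|^2,\eta))\,\xi,\ \eta\big),\qquad \chi\in C_c^\infty(\RR^{1+m}),\quad|\eps|\text{ small}.
\end{equation}
On the other hand, it excludes $A=|\zeta|^{p-2}\zeta$ for every $p\neq2$.

Adding a skew-symmetric linear map to $A$ changes neither $G$ nor, by integration by parts, the two sides of \eqref{PSA}. Hence (A1) can be normalized to
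\begin{itemize}
\item[(A1$'$)] $A^y(\xi,\eta)=S\eta$ for a symmetric $m\times m$ matrix $S$.
\end{itemize}
With this normalization, neither Lipschitz continuity nor the integration in $y$ is needed.

\begin{theorem}\label{slice}
Assume {\rm(A1$'$)} and {\rm(A2)}. Let $u,w\in W^{1,1}(\RR^N)$ be an extremal pair with $\nabla_yu\in L^\gamma$ and $\nabla_yw\in L^{\gamma'}$ for some $1\le\gamma\le\infty$. Then, for a.e.\ $y\in\RR^m$,
\begin{equation}\label{PSslice}
\int_{\RR^n}\big(A(\nabla u)\cdot\nabla w\big)(x,y)\,dx\ge
\int_{\RR^n}\big(A(\nabla u^\#)\cdot\nabla w^\#\big)(x,y)\,dx,
\end{equation}
and \eqref{PSA} holds. All these integrals exist in $(-\infty,+\infty]$.
\end{theorem}

We apply these results to the Dirichlet problems
\begin{equation}\label{P}
\begin{cases}-\dive A(\nabla u)+\lambda u=f&\text{in }\Om,\\ u=0&\text{on }\partial\Om,\end{cases}
\qquad
\begin{cases}-\dive A(\nabla v)+\lambda v=f^\#&\text{in }\Om^\#,\\ v=0&\text{on }\partial\Om^\#,\end{cases}
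\end{equation}
where $\lambda\ge0$ and $f\ge0$. The Steiner counterpart of Talenti's estimates \cite{T1,T2} is the \emph{mass comparison}
\begin{equation}\label{mass}
\int_{B_r}u^\#(x,y)\,dx\le\int_{B_r}v(x,y)\,dx\qquad\text{for a.e.\ $y$ and all }r>0 .
\end{equation}
For linear operators it was proved in \cite{ADLT}, and for the Laplacian it was recovered in \cite{BCFM}. The closest nonlinear result we know is due to Brock, D\'iaz, Ferone, G\'omez-Castro and Mercaldo \cite{BDFGM} (see \cite{Me} for an account which includes later work of D\'iaz, Ferone and Mercaldo). By discretizing in $y$, they proved \eqref{mass} for $-\dive_x(a(|\nabla_xu|)\nabla_xu)-u_{yy}$, with $t^2a(t)$ convex, when $m=1$ and $\Om=\Om_1\times(0,1)$. They expressed the hope that linearity in $y$ could be dispensed with. We shall see that the restrictions on $m$ and $\Om$ can be removed, but linearity in $y$ cannot.

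We consider fields such that, for some $p,q\in(1,\infty)$ and $c,C>0$,
\begin{itemize}
\item[(H1)] $A(R\xi,\eta)=(RA^x(\xi,\eta),A^y(\xi,\eta))$ for all $R\in O(n)$;
\item[(H2)] $(A(\zeta)-A(\zeta'))\cdot(\zeta-\zeta')\ge0$, with strict inequality if $\eta\ne\eta'$;
\item[(H3)] $A(\zeta)\cdot\zeta\ge c(|\xi|^p+|\eta|^q)-C$ and $|A^x|^{p'}+|A^y|^{q'}\le C(1+|\xi|^p+|\eta|^q)$.
\end{itemize}
If $\lambda>0$ or $q\ge2$, the problems \eqref{P} have unique weak solutions (see Section \ref{sec:comp}).

\begin{theorem}\label{comp}
Under {\rm(H1)--(H3)} the following are equivalent.
\begin{itemize}
\item[(i)] $A$ satisfies {\rm(A1)} and {\rm(A2)}.
\item[(ii)] Inequality \eqref{mass} holds for every bounded open set $\Om\subset\RR^N$, every $\lambda>0$ and every nonnegative $f\in L^2(\Om)$.
\end{itemize}
In that case $q=2$, and \eqref{mass} holds for $\lambda=0$ as well.
\end{theorem}

Write $\Delta_{p,x}u=\dive_x(|\nabla_xu|^{p-2}\nabla_xu)$, and define $\Delta_{q,y}$ similarly. Theorem \ref{comp} gives \eqref{mass} for $\Delta_{p,x}+\Delta_y$ and for \eqref{coupled}, in all dimensions and with no condition on $\partial\Om$. The proof of necessity uses large values of $\lambda$. For the model operators, however, the comparison already fails when $\lambda=0$.

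\begin{theorem}\label{counter}
Let $p,q\in(1,\infty)$, $q\ne2$, and let $\mathcal L$ be either the $q$-Laplacian of $\RR^N$ or $\Delta_{p,x}+\Delta_{q,y}$. There are a bounded convex domain $\Om=\Om^\#$ and a bounded $f\ge0$ such that the solutions of $-\mathcal Lu=f$ and $-\mathcal Lv=f^\#$ in $\Om$ with zero boundary values satisfy
\[
\int_{\RR^n}u(x,y)\,dx>\int_{\RR^n}v(x,y)\,dx
\]
for all $y$ in a set of positive measure. In particular, \eqref{mass} is false.
\end{theorem}

Theorems \ref{main} and \ref{slice} are proved in Section \ref{sec:PS}, and Theorems \ref{comp} and \ref{counter} in Section \ref{sec:comp}.

\section{Notation and preliminary results}

We denote Lebesgue measure by $|\cdot|$, and the open ball of $\RR^n$ with centre $0$ and radius $r$ by $B_r$. For $E\subset\RR^n$, $E^\star$ is the ball $B_r$ with $|B_r|=|E|$. The Schwarz rearrangement $u^\star$ of a nonnegative $u\in L^1(\RR^n)$ is defined by $\{u^\star>t\}=\{u>t\}^\star$, $t>0$. In $\RR^N$ we set $u^\#(\cdot,y)=u(\cdot,y)^\star$, and $\Om^\#$ is the set whose $y$-sections are $\{x:(x,y)\in\Om\}^\star$. Functions are extended by zero outside their domains.

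We use the following standard facts (see \cite{BS,Cap}). On nonnegative functions, $u\mapsto u^\#$ is a contraction in $L^2$, preserves $W^{1,1}(\RR^N)$, and does not increase any $L^p$ norm of $\nabla_xu$ or of $\nabla_yu$. It maps Lipschitz functions with compact support in an open set $\Om$ to Lipschitz functions with compact support in $\Om^\#$.

Since the Hardy--Littlewood inequality holds on each slice, \eqref{HL=} forces equality on almost every slice. This situation is described by a known lemma (cf.\ \cite{ALT} and \cite[Chapter 4]{De}), whose short proof we include.

\begin{lemma}\label{como}
Let $u,w\in L^1(\RR^n)$ be nonnegative, with $\int uw=\int u^\star w^\star<\infty$, and let $\sigma=u+w$. Then, for all $x,x'$ outside a null set,
\begin{equation}\label{co}
(u(x)-u(x'))(w(x)-w(x'))\ge0 .
\end{equation}
Moreover, there are nondecreasing $1$-Lipschitz functions $\alpha_1,\alpha_2$ on $[0,\infty)$, vanishing at $0$, such that $\alpha_1(t)+\alpha_2(t)=t$ and, almost everywhere,
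\[
u=\alpha_1(\sigma),\quad w=\alpha_2(\sigma),\quad u^\star=\alpha_1(\sigma^\star),\quad w^\star=\alpha_2(\sigma^\star).
\]
In particular $\sigma^\star=u^\star+w^\star$.
\end{lemma}

\begin{proof}
By the layer cake formula, $|\{u>a\}\cap\{w>b\}|=\min\{|\{u>a\}|,|\{w>b\}|\}$ for a.e.\ $(a,b)\in(0,\infty)^2$. For such $(a,b)$ one of the two level sets contains the other, up to a null set. Discarding these null sets for a countable dense family of pairs $(a,b)$ gives \eqref{co}. Consequently $\alpha_1(0)=0$, $\alpha_1(\sigma(x))=u(x)$ defines a function on a subset of $[0,\infty)$ such that $\alpha_1(t)$ and $\alpha_2(t):=t-\alpha_1(t)$ are nondecreasing, hence $1$-Lipschitz. Extend $\alpha_1$ to the closure of this subset by continuity, affinely across the bounded gaps, and as a constant on the unbounded gap, if there is one. Finally, rearrangement commutes with composition with $\alpha_1$ and $\alpha_2$.
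\end{proof}

The next lemma is a form of the first order derivation formula for rearrangements \cite{MT,MR}.

\begin{lemma}\label{env}
Let $u\in W^{1,1}(\RR^N)$ be nonnegative. For a.e.\ $y$ the following holds: if $E\subset\RR^n$ has finite measure and $\int_Eu(x,y)\,dx=\int_{E^\star}u^\#(x,y)\,dx$, then
\[
\int_E\nabla_yu(x,y)\,dx=\int_{E^\star}\nabla_yu^\#(x,y)\,dx .
\]
\end{lemma}

\begin{proof}
The difference quotients of $u$ and $u^\#$ in the direction $y_i$ converge in $L^1(\RR^N)$. Hence there is a sequence $h_k\downarrow0$ such that, for a.e.\ $y$, the quotients with steps $\pm h_k$ converge in $L^1(\RR^n)$ to $u_{y_i}(\cdot,y)$ and $u^\#_{y_i}(\cdot,y)$. For such $y$, the quantity
\[
\int_{E^\star}u^\#(x,y+he_i)\,dx-\int_Eu(x,y+he_i)\,dx
\]
is nonnegative for $h=\pm h_k$ and vanishes for $h=0$. Divide by $\pm h_k$ and let $k\to\infty$.
\end{proof}

\section{Nonlinear P\'olya--Szeg\H{o} inequalities for Steiner symmetrization}\label{sec:PS}

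We first prove Theorem \ref{slice}. The functions $\alpha_1,\alpha_2$ of Lemma \ref{como} depend on $y$, and no chain rule in $y$ is available a priori. The following pointwise statement takes its place. We call two vectors \emph{positively parallel} if one is a nonnegative multiple of the other.

\begin{lemma}\label{two}
Let $u,w\in W^{1,1}(\RR^N)$ be an extremal pair. There is a Borel set $D\subset\RR^N$ of full measure with the following property. If $z_1=(x_1,y)$ and $z_2=(x_2,y)$ are points of $D$, not necessarily distinct, with $u(z_1)=u(z_2)$ and $w(z_1)=w(z_2)$, then
\[
V_u:=\big(\nabla_xu(z_1),\ \nabla_xu(z_2),\ \nabla_yu(z_1)-\nabla_yu(z_2)\big)\in\RR^{2n+m}
\]
and the corresponding vector $V_w$ are positively parallel.
\end{lemma}

\begin{proof}
By \cite[Section 6.1]{EG}, for all $z$ in a Borel set $D$ of full measure the functions $h\mapsto(u(z+\eps h)-u(z))/\eps$ converge in $L^1_{\rm loc}(\RR^N)$ to $\nabla u(z)\cdot h$ as $\eps\downarrow0$, and the same holds for $w$. Therefore
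\[
u_\eps(a_1,a_2,b):=\frac{u(x_1+\eps a_1,y+\eps b)-u(x_2-\eps a_2,y+\eps b)}{\eps}\longrightarrow V_u\cdot(a_1,a_2,b)
\]
in $L^1_{\rm loc}(\RR^{2n+m})$, and similarly for $w_\eps$. By \eqref{co} and Fubini's theorem, $u_\eps w_\eps\ge0$ a.e. Along an a.e.\ convergent subsequence we find that the product of the two limiting linear forms is nonnegative. This means that $V_u$ and $V_w$ are positively parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
\emph{Step 1: the field.} Write $G(\xi,\eta)=g(|\xi|,\eta)$. By (A2), $g$ is convex on $[0,\infty)\times\RR^m$ and nondecreasing in its first variable. As $g(0,\eta)=S\eta\cdot\eta$, the matrix $S$ is positive semidefinite. For $\tau>0$ and every unit vector $e\in\RR^n$,
\[
\beta(\tau,\eta):=\frac{g(\tau,\eta)-g(0,\eta)}{\tau}=A^x(\tau e,\eta)\cdot e .
\]
Letting $\tau\to0$ for $e$ and $-e$ gives $A^x(0,\eta)=0$. We set $\beta(0,\eta)=0$. Then $\beta$ is nonnegative and nondecreasing in $\tau$, and
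\begin{equation}\label{par}
A^x(\xi,\eta)\cdot\xi'=\beta(|\xi|,\eta)\,|\xi'|\qquad\text{if $\xi,\xi'$ are positively parallel.}
\end{equation}
Lemma \ref{two} with $z_1=z_2$ shows that $A^x(\nabla u)\cdot\nabla_xw\ge0$ a.e., while $S\nabla_yu\cdot\nabla_yw\in L^1(\RR^N)$. The same is true for $u^\#,w^\#$. So the integrals exist in $(-\infty,+\infty]$, and it suffices to prove \eqref{PSslice}.

\emph{Step 2: averages over level sets.} Fix $y$ outside a suitable null set, and regard all functions, including the full gradients, as Borel functions of $x$. Let $\sigma=u+w\in W^{1,1}(\RR^n)$ and $\alpha_1,\alpha_2$ be as in Lemma \ref{como}. The integrands in \eqref{PSslice} vanish a.e.\ on $\{\sigma=0\}$ and on $\{\sigma^\star=0\}$, respectively.

Let $\mu$ be the Radon measure on $(0,\infty)$ given by $\mu(J)=|\{\sigma\in J\}|=|\{\sigma^\star\in J\}|$. By the disintegration theorem there are probability measures $\nu_t$ such that
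\[
\int_{\{\sigma>0\}}\phi\,dx=\int_0^\infty\av{\phi}_t\,d\mu(t),\qquad \av{\phi}_t:=\int\phi\,d\nu_t ,
\]
for all Borel $\phi\ge0$. For $\mu$-a.e.\ $t$, the measure $\nu_t$ is concentrated on
\[
\Gamma_t=\{x:\ (x,y)\in D,\ u(x)=\alpha_1(t),\ w(x)=\alpha_2(t)\},
\]
and $\nabla u$, $\nabla w$ and $|\nabla_yu||\nabla_yw|$ are $\nu_t$-integrable.

We claim that there are Borel functions $\tau_u,\eta_u$ such that $|\nabla_xu^\#|=\tau_u(\sigma^\star)$ and $\nabla_yu^\#=\eta_u(\sigma^\star)$ a.e.\ in $\{\sigma^\star>0\}$, and that
\begin{equation}\label{means}
\tau_u(t)\le\av{|\nabla_xu|}_t,\qquad \eta_u(t)=\av{\nabla_yu}_t\qquad\text{for $\mu$-a.e.\ }t .
\end{equation}

The functions $|\nabla_xu^\#|$ and $\nabla_yu^\#$ are radial, and $|x|$ is a Borel function of $\sigma^\star$ away from the countably many sets $F=\{\sigma^\star=t\}$ of positive measure. On such a set, with $t>0$, $u^\#$ is constant, so $\nabla_xu^\#=0$ a.e. Moreover, Lemma \ref{env} applies to the function $u^\#$ and to $E=\{\sigma^\star>t\}\cup F'$, for any measurable $F'\subset F$. It shows that $\int_{F'}\nabla_yu^\#\,dx$ depends only on $|F'|$, so that $\nabla_yu^\#$ is a.e.\ constant on $F$. Thus $\tau_u$ and $\eta_u$ exist.

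Next, Lemma \ref{env} applies to $u$ and $E=\{\sigma>t\}$, and gives
\[
\int_{(t,\infty)}\av{\nabla_yu}_s\,d\mu(s)=\int_{(t,\infty)}\eta_u\,d\mu\qquad\text{for all }t>0 .
\]
This is the equality in \eqref{means}. Finally, for every Borel set $J\subset(0,\infty)$, the chain rule in $x$, the coarea formula and the isoperimetric inequality yield
\[
\int_J\av{|\nabla_xu|}_t\,d\mu=\int_J\alpha_1'(t)\operatorname{Per}\{\sigma>t\}\,dt
\ge\int_J\alpha_1'(t)\operatorname{Per}\{\sigma^\star>t\}\,dt=\int_J\tau_u\,d\mu .
\]
The claim is proved. In the same way we obtain functions $\tau_w,\eta_w$ for $w$.

\emph{Step 3: the inequality on one level set.} We show that for $\mu$-a.e.\ $t$, omitting the index $t$,
\begin{equation}\label{fibre}
\av{A(\nabla u)\cdot\nabla w}\ge
\beta\big(\av{|\nabla_xu|},\av{\nabla_yu}\big)\,\av{|\nabla_xw|}+S\av{\nabla_yu}\cdot\av{\nabla_yw}.
\end{equation}

Suppose first that $\nabla_xu(x_0)\ne0$ for some $x_0\in\Gamma_t$. Apply Lemma \ref{two} to $x_0$ and an arbitrary $x\in\Gamma_t$. Since $V_u\neq0$, we have $V_w=\kappa V_u$ with $\kappa\ge0$. The number $\kappa$ does not depend on $x$, because $\nabla_xw(x_0)=\kappa\nabla_xu(x_0)$. Hence there is $b\in\RR^m$ such that
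\[
\nabla w=\kappa\nabla u+(0,b)\qquad\text{on }\Gamma_t .
\]
Put $\bar\tau=\av{|\nabla_xu|}$ and $\bar\eta=\av{\nabla_yu}$. By Jensen's inequality,
\begin{align*}
\av{A(\nabla u)\cdot\nabla w}&=\kappa\av{g(|\nabla_xu|,\nabla_yu)}+S\bar\eta\cdot b\\
&\ge\kappa\, g(\bar\tau,\bar\eta)+S\bar\eta\cdot b
=\beta(\bar\tau,\bar\eta)\,\kappa\bar\tau+S\bar\eta\cdot(\kappa\bar\eta+b),
\end{align*}
which is \eqref{fibre}.

Suppose now that $\nabla_xu=0$ on $\Gamma_t$. Then the difference between the two sides of \eqref{fibre} equals
\[
\frac12\iint S\big(\nabla_yu(x_1)-\nabla_yu(x_2)\big)\cdot\big(\nabla_yw(x_1)-\nabla_yw(x_2)\big)\,d\nu_t(x_1)\,d\nu_t(x_2).
\]
This is nonnegative by Lemma \ref{two}, since $S$ is positive semidefinite.

By \eqref{means} and the monotonicity of $\beta$, the right-hand side of \eqref{fibre} is at least $\beta(\tau_u,\eta_u)\tau_w+S\eta_u\cdot\eta_w$. Since $\nabla_xu^\#$ and $\nabla_xw^\#$ are nonnegative multiples of $-x$, \eqref{par} shows that the $\mu$-integral of this expression is the right-hand side of \eqref{PSslice}. Integrating \eqref{fibre} with respect to $\mu$ completes the proof.
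\end{proof}

The necessity part of Theorem \ref{main} rests on a converse of \eqref{PS}. Let $\mathcal P$ be the class of continuous functions $H:\RR^N\to\RR$ such that
\[
\int_{\RR^N}\big[H(\nabla u)-H(\nabla u^\#)\big]\,dz\ge0
\]
for all nonnegative compactly supported Lipschitz functions $u$.

The following construction will be used twice. Given such a $u$ and $\eta_0\in\RR^m$, choose $\rho$ so that $u$ and $u^\#$ are supported in $C_\rho=\{|x|<\rho,\ |y|<\rho\}$. Let $w_0(x,y)=\chi_1(|x|)\chi_2(y)$, where $\chi_1,\chi_2\ge0$ are compactly supported Lipschitz functions, $\chi_1$ is nonincreasing and equal to $1$ on $[0,\rho]$, and $\nabla\chi_2=\eta_0$ for $|y|<\rho$. Then $w_0=w_0^\#$, the pair $u,w_0$ is extremal, and
\begin{equation}\label{plateau}
(u+w_0)^\#=u^\#+w_0,\qquad\nabla w_0=(0,\eta_0)\ \text{ in }C_\rho .
\end{equation}

\begin{lemma}\label{conv}
Every $H\in\mathcal P$ is convex and has the form $H(\xi,\eta)=h(|\xi|,\eta)+\ell(\xi)$ with $\ell$ linear.
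\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} The group $(0,\infty)\times SO(n)\times\RR^m$ acts on $\RR^N$ by $(\xi,\eta)\mapsto(aR\xi,\eta+\eta_0)$. Composition with these maps preserves $\mathcal P$, by a linear change of the variable $x$ and by \eqref{plateau}. Average $H$ over this action against a nonnegative, smooth, compactly supported approximate identity on the group. The resulting functions belong to $\mathcal P$ and converge to $H$ locally uniformly. They are smooth on $\{\xi\ne0\}$, because the orbit map of each point of that set is a submersion. The conclusion of the lemma is stable under locally uniform convergence, so we may assume that $H$ is smooth on $\{\xi\neq0\}$.

\emph{Step 2: a family of variations.} Write $x=r\theta$ with $\theta\in\mathbb S^{n-1}$; if $n=1$, the sphere carries the counting measure. Let $P(r,y)$ be any quadratic polynomial with $P(1,0)>0$ and $P_r(1,0)<0$. Choose $\delta\in(0,1)$ so that $P>0$ and $P_r<0$ for $|r-1|\le\delta$, $|y|\le\delta$. Let $\pi(r)$ be the point of $[1-\delta,1+\delta]$ nearest to $r$. Multiplying $P(\pi(r),y)$ by a nonincreasing cut-off in $r$ and by a cut-off in $y$ supported in $\{|y|<\delta\}$, we obtain a compactly supported Lipschitz function $U(r,y)\ge0$ which is nonincreasing in $r$ and equals $P$ on a small neighbourhood $O$ of $(1,0)$. Set $u_0(x,y)=U(|x|,y)$.

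Let $\phi\in C_c^\infty(O)$, and let $\psi\in C^\infty(\mathbb S^{n-1})$ have mean zero. For small $|\eps|$,
\[
\Psi_\eps(r\theta,y)=\Big(\big(r^n+n\eps\,\phi(r,y)\psi(\theta)\big)^{1/n}\theta,\ y\Big)
\]
is a diffeomorphism of $\RR^N$ which preserves the $n$-dimensional measure of each ball $B_r\times\{y\}$. Thus $u_\eps=u_0\circ\Psi_\eps^{-1}$ satisfies $u_\eps^\#=u_0$, and the smooth function $I(\eps)=\int[H(\nabla u_\eps)-H(\nabla u_0)]\,dz$ has a minimum at $0$. Denote $\eps$-derivatives at $0$ by dots. Implicit differentiation gives
\[
\dot u=-r^{1-n}U_r\,\phi\,\psi,\qquad|\ddot u|\le C|\phi|\,(|\phi|+|\nabla\phi|),
\]
with $C$ independent of $\phi$. With $Q=\dive\big(DH(\nabla u_0)\big)$ for $(r,y)\in O$, we have
\begin{equation}\label{var}
0=I'(0)=-\int Q\,\dot u\,dz,\qquad
0\le I''(0)=\int\big(D^2H(\nabla u_0)[\nabla\dot u,\nabla\dot u]-Q\,\ddot u\big)\,dz .
\end{equation}

\emph{Step 3: first variation.} Since $\phi$ and $\psi$ are arbitrary, $Q$ does not depend on $\theta$. Put $h_\theta(s,\eta)=H(s\theta,\eta)$, and let $\Delta_\perp$ be the Laplacian in the $\xi$-directions orthogonal to $\theta$. Then
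\[
Q=\operatorname{tr}\big(D^2h_\theta(\nabla U)\,D^2U\big)+\frac{U_r}{r}\,(\Delta_\perp H)(U_r\theta,\nabla_yU).
\]
At $(1,0)$, the gradient $\nabla U=(s,\eta)$, with $s<0$, and the Hessian $D^2U$ can be prescribed freely. Hence $D^2h_\theta(s,\eta)$ and $(\Delta_\perp H)(s\theta,\eta)$ are both independent of $\theta$ for $s<0$.

Let $h$ be the mean of $h_\theta$ over $\theta$; it is even in $s$. The difference $h_\theta-h$ is affine on $\{s\le0\}$ and vanishes for $s=0$. Therefore $H(\xi,\eta)=h(|\xi|,\eta)+\ell(\xi)$, where $\ell$ is positively $1$-homogeneous and has mean zero on the sphere. If $n=1$, this says that $\ell$ is linear. If $n\ge2$, then $\Delta_\perp\ell=\Delta_{\mathbb S^{n-1}}\ell+(n-1)\ell$ is constant on the sphere and has mean zero, so it vanishes. Thus $\ell$ is a spherical harmonic of degree one, and again it is linear. Since $\int\ell(\nabla_xu)\,dz=0$ for all admissible $u$, we may assume from now on that $\ell=0$.

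\emph{Step 4: second variation.} Fix $\psi\ne0$, $\chi\in C^\infty_c(O)$ and $a=(a_0,a')\in\RR^{1+m}$, and take $\phi=k^{-1}\chi\sin(k(a_0r+a'\cdot y))$. As $k\to\infty$, we have $\ddot u=O(1/k)$ and
\[
\nabla\dot u=-r^{1-n}U_r\,\chi\psi\cos\big(k(a_0r+a'\cdot y)\big)\,(a_0\theta,a')+O(1/k).
\]
In the limit, \eqref{var} gives $\int_OD^2h(\nabla U)[a,a]\,\chi^2U_r^2\,r^{1-n}\,dr\,dy\ge0$. Hence $D^2h\ge0$ for $s\ne0$, and $h$ is convex on $[0,\infty)\times\RR^m$.

\emph{Step 5: monotonicity.} Fix $t>0$, $\eta\in\RR^m$ and a unit vector $e\in\RR^n$. For $0<\delta<1$ let
\[
\varphi(x,y)=t\big(\delta(1-|y|)-|x|\big)_+,\qquad u(x,y)=\varphi(x-e,y)+\varphi(x+e,y).
\]
Then $u^\#(x,y)=\varphi(2^{-1/n}x,y)$. Since $H(\cdot+(0,\eta))\in\mathcal P$,
\[
\int_{\{\varphi>0\}}\big[h(t,\eta+\nabla_y\varphi)-h(2^{-1/n}t,\eta+\nabla_y\varphi)\big]\,dz\ge0 .
\]
Here $|\nabla_y\varphi|\le t\delta$. Dividing by $|\{\varphi>0\}|$ and letting $\delta\to0$, we get $h(t,\eta)\ge h(2^{-1/n}t,\eta)$, and by iteration $h(t,\eta)\ge h(0,\eta)$. By convexity $h$ is nondecreasing in $t\ge0$, and so $h(|\xi|,\eta)$ is convex on $\RR^N$.
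\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (A1) and (A2), and write $A^y=M\xi+S_0\eta$. After subtracting the skew-symmetric map $(\xi,\eta)\mapsto\big(-M^T\eta,\ M\xi+\frac12(S_0-S_0^T)\eta\big)$, the field satisfies (A1$'$) and (A2), and Theorem \ref{slice} gives \eqref{PSA}.

Conversely, assume \eqref{PSA}. The choice $w=u$ shows that $G\in\mathcal P$. By Lemma \ref{conv}, $G$ is convex and $G=h(|\xi|,\eta)+\ell(\xi)$. Since $A(0)=0$, we have $2\ell(\xi)=G(\xi,0)-G(-\xi,0)=o(|\xi|)$ as $\xi\to0$. So $\ell=0$, and (A2) holds. The choice $w=w_0$ from \eqref{plateau} shows that $A^y\cdot\eta_0\in\mathcal P$ for every $\eta_0\in\RR^m$. Applying Lemma \ref{conv} with $\eta_0$ and $-\eta_0$, we see that $A^y$ is affine. As $A^y(0)=0$, (A1) follows.
\end{proof}

\section{Steiner symmetrization for nonlinear problems}\label{sec:comp}

In this section we prove Theorems \ref{comp} and \ref{counter}. Assume (H1)--(H3), let $\Om$ be bounded and open, and let $X(\Om)$ be the closure of $C_c^\infty(\Om)$ in the norm
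\[
\|u\|_X=\|u\|_2+\|\nabla_xu\|_p+\|\nabla_yu\|_q .
\]
A weak solution of the first problem in \eqref{P} is a function $u\in X(\Om)$ such that
\[
\int\big(A(\nabla u)\cdot\nabla\phi+\lambda u\phi\big)\,dz=\int f\phi\,dz\qquad\text{for all }\phi\in X(\Om).
\]
For $f\in L^2(\Om)$ it exists by the theory of monotone operators \cite[Chapter 2]{Li} if $\lambda>0$, and also if $q\ge2$, thanks to the Poincar\'e inequality in $y$. It is unique by (H2), since a function with bounded support and $\nabla_y\phi=0$ vanishes.

\begin{lemma}\label{basic}
Let $u\in X(\Om)$ be nonnegative. Then $u^\#\in X(\Om^\#)$, and every $w$ with $0\le w\le u$ and $\|w\|_X<\infty$ belongs to $X(\Om)$. Moreover, if $f\ge0$, the solutions $u,v$ of \eqref{P} are nonnegative and $v=v^\#$.
\end{lemma}

\begin{proof}
The space $X(\Om)$ contains the functions of finite norm with compact support in $\Om$. By reflexivity, it also contains the $L^2$-limits of its bounded sequences. If $\phi_k\in C^\infty_c(\Om)$ and $\phi_k\to u$ in $X(\Om)$, the sequences $((\phi_k)_+)^\#$ and $\min\{w,(\phi_k)_+\}$ prove the first two assertions. Testing \eqref{P} with the negative parts and using (H2), we get $u,v\ge0$.

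Let $\Sigma=\{(x,y):x\cdot e>a\}$ with $|e|=1$ and $a>0$, and let $\varrho$ be the reflection in $\partial\Sigma$. Put $\tilde v=v\circ\varrho$ and $\phi=(v-\tilde v)_+\mathbf 1_\Sigma$. Since $\varrho$ maps $\Om^\#\cap\overline\Sigma$ into $\Om^\#$, approximation of $v$ by nonnegative Lipschitz functions with compact support in $\Om^\#$ shows that $\phi$ and $\phi\circ\varrho$ belong to $X(\Om^\#)$. Test the equation for $v$ with both functions, use (H1), and subtract:
\[
\int\big[(A(\nabla v)-A(\nabla\tilde v))\cdot\nabla\phi+\lambda\phi^2\big]\,dz=\int(f^\#-f^\#\circ\varrho)\,\phi\,dz\le0 .
\]
By (H2), $\phi=0$. Varying $\Sigma$, we obtain $v(x,y)\le v(x',y)$ whenever both points are Lebesgue points of $v$ and $|x|>|x'|$. Hence $v=v^\#$ a.e.
\end{proof}

In \cite{BCFM} the test function comes from an adjoint problem, a device tied to linear equations. Instead, we project $u$ onto the convex set of functions which satisfy \eqref{mass}, and test with the remainder. The use of a projection is borrowed from the invariance criteria for convex sets in \cite{Ou,Ba}. What makes it work here is that the projection and the remainder form an extremal pair.

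Let $B\subset\RR^n$ be a ball centred at $0$, and let $u,v\in L^2(B)$ be nonnegative with $v=v^\star$. The set
\[
K(v)=\Big\{\phi\in L^2(B):\ \phi\ge0,\ \int_E\phi\,dx\le\int_{E^\star}v\,dx\ \text{ for all measurable }E\subset B\Big\}
\]
is closed and convex. A function $\phi\ge0$ belongs to it if and only if $\int_{B_r}\phi^\star\le\int_{B_r}v$ for all $r$. Let $\hat u$ be the $L^2$-projection of $u$ onto $K(v)$, and put
\[
w=u-\hat u,\qquad Z=\hat u^\star-v .
\]

\begin{lemma}\label{proj}
With this notation the following hold.
\begin{itemize}
\item[(a)] $0\le w\le u$, $w$ is a nondecreasing $1$-Lipschitz function of $u$, and
\[
\int\hat u\,w\,dx=\int\hat u^\star w^\star\,dx=\int v\,w^\star\,dx .
\]
\item[(b)] If $w^\star\in W^{1,1}(\RR^n)$, then $\nabla w^\star=0$ a.e.\ in $\{Z\ne0\}$.
\item[(c)] If $w_i,Z_i$ correspond to data $u_i,v_i$, $i=1,2$, then
\[
\int(Z_1-Z_2)(w_1^\star-w_2^\star)\,dx\ge0,\qquad\|w_1-w_2\|_2\le\|u_1-u_2\|_2+\|v_1-v_2\|_2 .
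\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\min\{\hat u,u\}$ lies in $K(v)$ and is at least as close to $u$ as $\hat u$ is. So $0\le\hat u\le u$. Since $\mathcal Z(r):=\int_{B_r}Z\,dx\le0$ for all $r$, the layer cake formula gives
\begin{equation}\label{polar}
\int Z\,\phi^\star\,dx\le0\qquad\text{for all nonnegative }\phi\in L^2(B).
\end{equation}
There is a function $\phi$ on $B$, equimeasurable with $v$, such that $\int\phi w=\int vw^\star$ \cite[Chapter 2, Theorem 2.6]{BeSh}. It belongs to $K(v)$. The variational inequality for the projection, the Hardy--Littlewood inequality and \eqref{polar} yield
\[
\int vw^\star=\int\phi w\le\int\hat uw\le\int\hat u^\star w^\star\le\int vw^\star .
\]
Thus equality holds throughout, and Lemma \ref{como} applies to $\hat u,w$, with $\sigma=u$. This proves (a), and shows that $u^\star=\hat u^\star+w^\star$.

(b) Write $w^\star(x)=W(|x|)$, with $W$ locally absolutely continuous on $(0,\infty)$. By (a) and Fubini's theorem,
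\[
0=\int Zw^\star\,dx=\int_0^\infty\mathcal Z(r)\,|W'(r)|\,dr .
\]
So almost every $r$ with $W'(r)\ne0$ is a zero of $\mathcal Z$, and hence a maximum point of $\mathcal Z$. For almost every such $r$ we get $\mathcal Z'(r)=0$, that is, $Z=0$ on $\partial B_r$.

(c) The first inequality follows from \eqref{polar} and $\int Z_iw_i^\star=0$. For the second we change one datum at a time. If $v_1=v_2$, we use that the identity minus the projection onto a closed convex set is a contraction. If $u_1=u_2=u$, then $Z_i=u^\star-w_i^\star-v_i$, and the first inequality gives $\|w_1^\star-w_2^\star\|_2\le\|v_1-v_2\|_2$. As $w_1$ and $w_2$ are nondecreasing functions of the same $u$, we have $\|w_1-w_2\|_2=\|w_1^\star-w_2^\star\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
(i)$\Rightarrow$(ii). By (A1) and (H1), $A^y=S\eta$ for some matrix $S$. For $\xi=0$, the first condition in (H3) gives $q\le2$ and $S\ne0$, and the second then gives $q'\le q$. So $q=2$. The skew-symmetric part of $S$ affects neither the hypotheses nor the weak formulation, so we may assume (A1$'$). Let $\lambda\ge0$ and let $u,v$ solve \eqref{P}. By Lemma \ref{basic}, $u\ge0$ and $v=v^\#$.

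Choose $B$ containing all the sections of $\Om$. For a.e.\ $y$ apply Lemma \ref{proj} to $u(\cdot,y)$ and $v(\cdot,y)$. This defines $\hat u$, $w=u-\hat u$ and $Z=\hat u^\#-v$ on $\RR^N$; they are measurable by the continuity in (c). By (a), the difference quotients of $w$ in $x$ are dominated pointwise by those of $u$. By (c), its difference quotients in $y$ are bounded in $L^2(\RR^N)$. Thus $\|w\|_X<\infty$, and Lemma \ref{basic} gives $w,\hat u\in X(\Om)$ and $w^\#,\hat u^\#\in X(\Om^\#)$. By (a), the pair $\hat u,w$ is extremal, so Theorem \ref{slice} yields
\begin{equation}\label{c1}
\int A(\nabla\hat u)\cdot\nabla w\,dz\ge\int A(\nabla\hat u^\#)\cdot\nabla w^\#\,dz .
\end{equation}

Next, $\nabla\hat u^\#=\nabla v$ a.e.\ in $\{Z=0\}$, while $\nabla_xw^\#=0$ a.e.\ in $\{Z\ne0\}$ by (b). Hence
\begin{equation}\label{c2}
\int\big(A(\nabla\hat u^\#)-A(\nabla v)\big)\cdot\nabla w^\#\,dz=\int S\nabla_yZ\cdot\nabla_yw^\#\,dz\ge0 .
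\end{equation}
To justify the last inequality, let $e\in\RR^m$ and apply the first inequality in (c) to the slices at $y+he$ and $y$. Integrating in $y$, dividing by $h^2$ and letting $h\to0$, we get $\int(e\cdot\nabla_yZ)(e\cdot\nabla_yw^\#)\,dz\ge0$. It remains to note that $S$, being positive semidefinite, is a sum of matrices $e\otimes e$.

From \eqref{c1}, \eqref{c2}, (a), the two equations and the Hardy--Littlewood inequality,
\begin{align*}
\int\big(A(\nabla\hat u)\cdot\nabla w+\lambda\hat uw\big)\,dz
&\ge\int\big(A(\nabla v)\cdot\nabla w^\#+\lambda vw^\#\big)\,dz=\int f^\#w^\#\,dz\\
&\ge\int fw\,dz=\int\big(A(\nabla u)\cdot\nabla w+\lambda uw\big)\,dz .
\end{align*}
Since $w=u-\hat u$, this says that
\[
\int\big[(A(\nabla u)-A(\nabla\hat u))\cdot(\nabla u-\nabla\hat u)+\lambda w^2\big]\,dz\le0 .
\]
By (H2), $\nabla_yw=0$, so $w=0$. Thus $u(\cdot,y)\in K(v(\cdot,y))$ for a.e.\ $y$, which is \eqref{mass}.

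(ii)$\Rightarrow$(i). We differentiate the comparison at $\lambda=\infty$. A similar passage from a concentration comparison to the ordinary P\'olya--Szeg\H{o} inequality, on model manifolds, appears in \cite{MV}.

Let $u,w$ be an extremal pair of Lipschitz functions with compact support in a ball $\Om=\Om^\#$ centred at the origin. Let $u_\lambda,v_\lambda$ solve \eqref{P} with $f=\lambda u$. By (ii) and the layer cake formula, $\int u_\lambda w\le\int u_\lambda^\#w^\#\le\int v_\lambda w^\#$. Together with \eqref{HL=}, this gives
\begin{equation}\label{c3}
\int A(\nabla u_\lambda)\cdot\nabla w=\lambda\int(u-u_\lambda)w\ge\lambda\int(u^\#-v_\lambda)w^\#=\int A(\nabla v_\lambda)\cdot\nabla w^\# .
\end{equation}
Testing with $u_\lambda-u$, we find
\begin{equation}\label{c4}
\int A(\nabla u_\lambda)\cdot(\nabla u_\lambda-\nabla u)\,dz+\lambda\|u_\lambda-u\|_2^2=0 .
\end{equation}
By (H3) and Young's inequality, $\|u_\lambda\|_X$ and $\lambda\|u_\lambda-u\|_2^2$ stay bounded as $\lambda\to\infty$. So $u_\lambda\rightharpoonup u$ in $X(\Om)$, and $A(\nabla u_\lambda)$ is bounded in $L^{p'}\times L^{q'}$. Let $\Xi$ be one of its weak limit points. For every bounded vector field $\Theta$, (H2) and \eqref{c4} give
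\[
\int_\Om\big[A(\nabla u_\lambda)\cdot(\nabla u-\Theta)-A(\Theta)\cdot(\nabla u_\lambda-\Theta)\big]\,dz\ge0,
\]
and in the limit $\int_\Om(\Xi-A(\Theta))\cdot(\nabla u-\Theta)\,dz\ge0$. Following Minty, take $\Theta=\nabla u+t\Theta_0$, divide by $t$ and let $t\to0^\pm$; this shows that $\Xi=A(\nabla u)$. Thus $A(\nabla u_\lambda)\rightharpoonup A(\nabla u)$, and likewise $A(\nabla v_\lambda)\rightharpoonup A(\nabla u^\#)$. Now \eqref{c3} yields \eqref{PSA}, and Theorem \ref{main} gives (i).
\end{proof}

We end with the counterexample. In a very wide cylinder the problem decouples into ordinary differential equations, so we begin with these.

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: one variable.} Let $\psi(t)=|t|^{q-2}t$ and $I=(0,2+\eps)$. For a finite measure $\mu$ on $I$, let $T\mu\in W_0^{1,q}(I)$ be the solution $U$ of $-(\psi(U'))'=\mu$. We claim that, for a suitable $\eps>0$, there are bounded functions $f_1,f_2\ge0$ such that
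\begin{equation}\label{super}
Tf_1+Tf_2>T(\max\{f_1,f_2\})+T(\min\{f_1,f_2\})
\end{equation}
on an open interval $J$ containing $1$.

For $s\ge0$ let $\mu_s=s\delta_1+\eps^{1-q}\delta_2$. The function $T\mu_s$ is nonnegative and piecewise affine. Its values $a=a_\eps(s)$ at $1$ and $b$ at $2$ satisfy
\[
\psi(a)+\psi(a-b)=s,\qquad\psi(b)+\eps^{q-1}\psi(b-a)=1 .
\]
If $a\ge b$, then $\psi(a)\le s$, and if $b\ge a$, then $b\le1$. So $a$ and $b$ are bounded independently of $\eps$. As $\eps\to0$, it follows that $b\to1$ and $a_\eps(s)\to\Phi^{-1}(s)$, where
\[
\Phi(a)=\psi(a)+\psi(a-1)
\]
is an increasing homeomorphism of $[\frac12,\infty)$ onto $[0,\infty)$. This function is not concave: for $q>2$ it grows superlinearly, and for $q<2$ it has infinite derivative at the interior point $a=1$. Hence $\Phi^{-1}$ is not midpoint convex. We can therefore fix $s\ge0$, $d>0$, and then $\eps>0$, such that
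\begin{equation}\label{mid}
2a_\eps(s+d)>a_\eps(s)+a_\eps(s+2d).
\end{equation}
For large $k$ put
\begin{gather*}
f_0=ks\,\mathbf 1_{(1,1+1/k)}+k\eps^{1-q}\,\mathbf 1_{(2-1/k,2)},\\
f_1=f_0+kd\,\mathbf 1_{(1-1/k,1)},\qquad f_2=f_0+kd\,\mathbf 1_{(1,1+1/k)} .
\end{gather*}
As $k\to\infty$, both $f_1$ and $f_2$ tend to $\mu_{s+d}$, their minimum tends to $\mu_s$, and their maximum tends to $\mu_{s+2d}$, weakly as measures. Since $W_0^{1,q}(I)$ embeds compactly in $C(\bar I)$, the convergence is strong in $W^{-1,q'}(I)$, and the corresponding solutions converge uniformly. So \eqref{mid} gives \eqref{super} for large $k$.

\emph{Step 2: stretching.} Write $z=(z',z_N)$ with $z_N=y_m$, and let $\omega=B_1\times(0,1)^{m-1}$. On $\omega\times I$ define $f=f_1(z_N)$ for $x_1>0$ and $f=f_2(z_N)$ for $x_1<0$. Then $f^\#$ equals $\max\{f_1,f_2\}(z_N)$ for $|x|<2^{-1/n}$ and $\min\{f_1,f_2\}(z_N)$ for $2^{-1/n}<|x|<1$. Let
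\[
\Om_L=(L\omega)\times I,\qquad f_L(z)=f(z'/L,z_N),
\]
and let $u_L,v_L$ be the solutions in $\Om_L=\Om_L^\#$ with data $f_L$ and $f_L^\#$.

Let $F(\zeta)=|\zeta|^q/q$ or $F(\zeta)=|\xi|^p/p+|\eta|^q/q$, according to the choice of $\mathcal L$. The function $U_L(z)=u_L(Lz',z_N)$ minimizes
\[
\mathcal J_L(U)=\int_{\omega\times I}\big[F(L^{-1}\nabla_{z'}U,\partial_NU)-fU\big]\,dz
\]
among functions with zero boundary values. We have
\[
\mathcal J_L(U)\ge\mathcal J(U):=\int_{\omega\times I}\Big[\frac1q|\partial_NU|^q-fU\Big]\,dz,
\]
and $\mathcal J_L(\phi)\to\mathcal J(\phi)$ as $L\to\infty$ for every $\phi\in C^\infty_c(\omega\times I)$. These functions are dense in $Y=L^q(\omega;W_0^{1,q}(I))$, so $\mathcal J(U_L)\to\min_Y\mathcal J$. As $\mathcal J$ is coercive and strictly convex on $Y$, the functions $U_L$ converge weakly to its unique minimizer, which is $z'\mapsto T(f(z',\cdot))$. Likewise $v_L(Lz',z_N)$ converges weakly to $z'\mapsto T(f^\#(z',\cdot))$. Therefore
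\begin{multline*}
\lim_{L\to\infty}L^{1-N}\int_{(L\omega)\times J}(u_L-v_L)\,dz\\
=\frac{|B_1|}{2}\int_J\big[Tf_1+Tf_2-T(\max\{f_1,f_2\})-T(\min\{f_1,f_2\})\big]\,dz_N ,
\end{multline*}
and this is positive by \eqref{super}. For large $L$, the domain $\Om_L$ and the datum $f_L$ have the required property.
\end{proof}

\end{document}
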